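\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Het}{H_{\mathrm{\acute et}}}
\newcommand{\Hrig}{H_{\mathrm{rig}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

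\title[Degeneration of Calabi--Yau varieties]{Degeneration of Calabi--Yau varieties with automorphisms and correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if an automorphism multiplies the volume form of a Calabi--Yau variety by a root of unity of order other than $1,2,3,4,6$, then every stratum of a Kulikov model has dimension at least $2$. This extends Matsumoto's theorem on K3 surfaces to all dimensions and to characteristic $2$. When the generic fiber has characteristic $0$, we allow singular models and arbitrary algebraic correspondences, and we bound the degree of the multiplier by the middle Betti number of a minimal stratum of finite height. An example shows that this bound fails in infinite height.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is the field of fractions of a Henselian discrete valuation ring $\cO_K$ whose residue field is $k$, and $X$ is a smooth projective geometrically connected variety of dimension $n\geq 2$ over $K$. Its canonical bundle is trivial unless we say otherwise. We ask how the symmetries of $X$ limit the ways in which it can degenerate.

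Let $m=m(X)\leq\infty$ be the order of the image of $\rho\colon \Aut_K(X)\to \GL(H^0(X,\Omega^n))=K^*$. For a K3 surface with $\operatorname{char}K\neq2$, Matsumoto \cite[Theorem 1.1]{Mat} proved that a Kulikov model of Type III forces $m\leq2$, and that one of Type II forces $m\in\{1,2,3,4,6\}$.

We work with \emph{Calabi--Yau models}. These are proper flat models with geometrically reduced special fiber whose smooth locus has a nowhere vanishing relative $n$-form. Nothing more is required of the singularities. Kulikov models are examples. So are minimal dlt models and hypersurfaces of degree $n+2$ in $\bP^{n+1}_{\cO_K}$, provided the special fiber is geometrically reduced. Taking successive residues of the $n$-form produces the \emph{strata} of the model, and a stratum is \emph{minimal} if its residue form has no pole (see Section \ref{sec:models}). For a Kulikov model of a K3 surface of Type I, II or III, the minimal strata have dimension $2$, $1$ or $0$ respectively.

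\begin{thm}\label{thm:main}
Let $\cX$ be a Calabi--Yau model of $X$ and $Z$ a minimal stratum. If $\operatorname{char}K>0$, suppose that $\cX$ is a Kulikov model and that $H^{n-1}(X,\cO_X)=0$.

\textup{(1)} If $m\notin\{1,2,3,4,6\}$, then $\dim Z\geq2$.

\textup{(2)} If $m\notin\{1,2\}$, then $\dim Z\geq1$.
\end{thm}

For Kulikov models of K3 surfaces this is Matsumoto's theorem with no restriction on the characteristic.

In characteristic $0$ we prove more. Let $E=E(X)\subset\overline K$ be the set of scalars by which the elements of $\CH^n(X_{\overline K}\times X_{\overline K})_\bQ$ act on $H^0(X_{\overline K},\Omega^n)$. It is a number field, because the action factors through a finite dimensional $\bQ$-algebra. Here $m$ is finite \cite[Theorem 14.10]{Ueno}, and $E\supset\bQ(\zeta_m)$.

We say that a smooth projective variety of dimension $c$ over $\overline k$ has \emph{finite height} if its Witt vector cohomology $H^c(W\cO)_\bQ$ is nonzero. When $\operatorname{char}k=0$, we mean that this holds for a Zariski dense set of its reductions to finite fields.

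\begin{thm}\label{thm:E}
Suppose $\operatorname{char}K=0$. Let $\cX$ be a Calabi--Yau model of $X$, and $Z$ a minimal stratum of dimension $c$.

\textup{(1)} If $c=1$, then $E$ is $\bQ$ or an imaginary quadratic field.

\textup{(2)} If $c=0$, then $E=\bQ$.

\textup{(3)} Suppose that $H^i(X,\cO_X)=0$ for $0<i<n$, and that $Z$ has a projective resolution $\tilde Z$ of finite height. Then
\[
\phi(m)\leq[E:\bQ]\leq b_c(\tilde Z),
\]
where $\phi$ is Euler's function. If moreover $c=2$, then $[E:\bQ]\leq20$.
\end{thm}

A residue form sees the multiplier of an automorphism only modulo the maximal ideal, so in residue characteristic $p$ it misses the $p$-part of $m$. We use instead the part of slope $<1$ of the $p$-adic cohomology of $X$. We identify this part with that of $\tilde Z$ by means of the logarithm of a formal group (Proposition \ref{prop:formal}). We then show that correspondences act on it through algebraic cycles on a special fiber (Theorem \ref{thm:cycles}), and we count Galois conjugates of eigenvalues.

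Section \ref{sec:applications} contains two applications. The first is a non-degeneration statement for Calabi--Yau threefolds with $[E:\bQ]>20$. The second bounds the monodromy of any variety of geometric genus one over a $p$-adic field, and involves no model.

Parts (1) and (2) of both theorems are sharp in every dimension, and the number $20$ is attained (Example \ref{ex:sharp}). One would like the inequality in (3) to hold with no condition on the height, but this is false (Example \ref{ex:quintic}). We do not know whether the bound $20$ persists for supersingular surfaces, or whether (3) needs the vanishing of $H^i(X,\cO_X)$. We do not address the existence of Kulikov models.

\begin{rem}
For K3 surfaces, parts (1) and (2) of Theorem \ref{thm:E} recover \cite[Theorem 1.3]{Mat}, since $E$ is the Hodge endomorphism field when the Hodge conjecture holds for $X\times X$. A proof of that case of the Hodge conjecture is announced in \cite{OAI}; we do not use it. Matsumoto's theorem over the complex numbers also appears in \cite{AEH}.

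In higher dimension the closest work we know is in residue characteristic $0$. There Filipazzi, Mauri and Moraga \cite{FMM} obtained the bound $2$ for maximal degenerations, and Koll\'ar's theory of sources \cite[Section 4.5]{Kol13} relates automorphisms to the minimal strata of dlt models. We claim no novelty for automorphisms and dlt models in that setting.

Several of our ideas are borrowed. The use of formal groups to control degeneration goes back to Rudakov, Zink and Shafarevich \cite{RZS}, and Stienstra \cite{Sti} computed their logarithms cohomologically. The combination of weak admissibility with a trace map for regular models comes from Berthelot, Esnault and R\"ulling \cite{BER}. Theorem \ref{thm:cycles} is a $p$-adic analogue of a result of Saito \cite[Proposition 2.20]{Saito}, and our treatment of the weights $0$ and $1$ follows \cite{Saito} and \cite{Mat}.
\end{rem}

\section{Calabi--Yau models and their formal groups}\label{sec:models}

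\begin{defn}
A \emph{Calabi--Yau model} of $X$ is a proper flat algebraic space $\cX$ over $\cO_K$ with generic fiber $X$, such that the special fiber $X_0$ is a geometrically reduced scheme and the smooth locus of $\cX/\cO_K$ carries a nowhere vanishing relative $n$-form $\sigma$. It is a \emph{Kulikov model} if in addition $\cX$ is regular and $X_0$ is a simple normal crossing divisor whose components and their intersections are smooth over $k$.
\end{defn}

A Calabi--Yau model is normal by Serre's criterion. It remains a Calabi--Yau model after any extension of discrete valuation rings.

\begin{defn}
The \emph{strata} of $\cX$ are the pairs $(S,\sigma_S)$, consisting of a normal proper variety over $\overline k$ and a rational top form on it, that are obtained as follows. The normalization of a component of $X_0\otimes\overline k$, with the restriction of $\sigma$, is a stratum. If $(S,\sigma_S)$ is a stratum and $\sigma_S$ has a simple pole along a prime divisor, then the normalization of that divisor, with the residue of $\sigma_S$, is a stratum. A stratum is \emph{minimal} if its form has no pole.
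\end{defn}

The strata of a Kulikov model are the connected components of the intersections of components of $X_0\otimes\overline k$, and each of them contains a minimal one. A very singular model may have no minimal stratum.

For the rest of this section, $\cX$ is a Calabi--Yau model, $k$ is perfect, and the strata and resolutions considered are defined over $k$. We write $\varpi$ for a uniformizer and $\omega$ for dualizing sheaves.

\begin{lem}\label{lem:top}
The $\cO_K$-module $H^n(\cX,\cO)$ is free of rank one, and its reduction is $H^n(X_0,\cO)$.
\end{lem}

\begin{proof}
Top cohomology commutes with base change, and $h^n(X,\cO)=1$. It is therefore enough to show $h^0(X_0,\omega_{X_0})\leq1$. We may take $\cO_K$ complete and $k$ algebraically closed.

At points of codimension $\leq1$ in $X_0$ the space $\cX$ is Cohen--Macaulay, so $\sigma$ generates $\omega_{X_0}$ there. A global section is thus $h\sigma$ with $h$ regular in codimension $\leq 1$. Such an $h$ is constant on each component, and the constants agree on components that meet in codimension $1$. Now $X_0$ is connected by Zariski's theorem. Being a Cartier divisor in a normal excellent space, it is locally connected in codimension $1$ \cite[XIII, 2.1]{SGA2}. Hence $h$ is constant.
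\end{proof}

\begin{lem}\label{lem:iota}
Let $Z$ be a minimal stratum of dimension $c$. Then $\sigma_Z$ generates $\omega_Z$. If $\operatorname{char}k>0$, there are $W(k)$-linear maps
\[
\iota_r\colon H^c(Z,W_r\cO)\to H^n(X_0,W_r\cO)\qquad(r\geq1)
\]
commuting with restriction, $F$ and $V$, such that $\iota_1$ is bijective.
\end{lem}

\begin{proof}
For a stratum $S$ put $\Delta_S=-\operatorname{div}\sigma_S$ and $I_S=\cO_S(-\Delta_S)\cong\omega_S$, so that $H^{\dim S}(S,I_S)=k$. We show by descending induction that $\Delta_S$ is effective.

Let $T$ be a stratum of dimension $j$. Put $\Delta=X_0$ if $j=n$. Otherwise put $\Delta=\Delta_S$, where $S$ is the stratum from which $T$ is obtained. The scheme $\Delta$ has no embedded points, and $T$ is the normalization of a component of multiplicity one. In codimension $\leq1$ the sheaf $\omega_\Delta$ is free. It is generated by $\sigma$ if $j=n$, and otherwise by the class of $\sigma_S$ in $\omega_S(\Delta)/\omega_S$.

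Let $\fc=\mathcal Hom_{\cO_\Delta}(\cO_T,\cO_\Delta)$. Evaluation at $1$ identifies $\fc$ with an ideal of $\cO_\Delta$, and this ideal maps isomorphically onto an ideal of $\cO_T$. Duality for the finite map $T\to\Delta$ gives $\omega_T=\fc\,\sigma_T$ in codimension $\leq1$. So $\Delta_T$ is effective, and $\fc\subset I_T$ with quotient supported in dimension $\leq j-2$. In particular $\Delta_Z=0$.

In positive characteristic we obtain maps
\[
H^j(T,W_rI_T)\xleftarrow{\ \sim\ }H^j(W_r\fc)\to H^j(\Delta,W_r\cO)\to H^{j+1}(S,W_rI_S).
\]
The last one is a connecting map, and is omitted if $j=n$. For $r=1$ the dual of the composite sends $\sigma_S$ (or $\sigma$) to $\pm\sigma_T\neq0$. So for $r=1$ the composite is an isomorphism of one-dimensional spaces. We define $\iota_r$ by composing these maps along a chain of strata leading to $Z$.
\end{proof}

In particular a minimal stratum of dimension $\leq1$ is a point or a smooth curve of genus one, and so it has finite height.

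For an isocrystal $D$ with nonnegative slopes, let $D^{<1}$ be its part of slope $<1$. Put $\delta(D)=\sum(1-s)$, where $s$ runs over the slopes of $D^{<1}$ with multiplicity. This is an additive invariant with values in the nonnegative integers. Hence $D^{<1}$ is simple when $\delta(D)=1$.

\begin{prop}\label{prop:formal}
Suppose $\operatorname{char}k=p>0$, and suppose that $\operatorname{char}K=0$ or $H^{n-1}(X,\cO)=0$. Let $Z$ be a minimal stratum of dimension $c$ with a projective resolution $\tilde Z$ of finite height.

\textup{(1)} There is an isomorphism of isocrystals $H^n(X_0,W\cO)_\bQ\cong H^c(\tilde Z,W\cO)_\bQ$, and both have $\delta=1$.

\textup{(2)} Suppose $\operatorname{char}K=0$. Let $f\colon\cY\to\cX$ be an alteration with smooth generic fiber $Y$ and special fiber $Y_0$. Then
\[
f^*\colon H^n(X_0,W\cO)_\bQ\to H^n(Y_0,W\cO)_\bQ
\]
is injective.
\end{prop}

\begin{proof}
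(1) Coherent cohomology on $\cX$ vanishes above degree $n$. Using the exact sequences
\[
0\to\cO\xrightarrow{V^r}W_{r+1}\cO\to W_r\cO\to0,
\]
we lift a generator $e_1$ of $H^n(\cX,\cO)$ to $e=(e_r)\in\varprojlim H^n(\cX,W_r\cO)$. The same sequences show that each element of $H^n(\cX,W_r\cO)$ has an expansion $\sum_{j<r}V^j([c_j]e)$ with $c_j\in\cO_K$.

The expansion is unique, because $V^r$ is injective on $H^n(\cX,\cO)$. In characteristic $0$ this injectivity follows from Lemma \ref{lem:top} and the identity $w_rV^r=p^r$, where $w_r$ is the ghost map. In characteristic $p$ it follows from the inclusion $H^n(\cX,\cO)\subset H^n(X,\cO)$ and the vanishing of $H^{n-1}(X,W_r\cO)$.

The map from $H^n(\cX,W_r\cO)$ to $M_r=H^n(X_0,W_r\cO)$ is surjective, and its kernel is the image of $H^n(\cX,W_r(\varpi\cO))$. Since $H^n(\cX,\varpi\cO)=\varpi\cO_Ke_1$, elements of this image have expansions with all $c_j\in\varpi\cO_K$. So $V^{r-1}e$ has nonzero image in $M_r$ for every $r$, and $M_r$ has length $r$.

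Consequently $M=\varprojlim M_r$ is $V$-complete, $V$ is injective on it, and $M/VM=k$. Thus $M$ is the Cartier module of a one-dimensional formal group. By the classification of these groups \cite{Haz}, either $pM=0$, or $M$ is free of finite rank over $W(k)$ and $\delta(M_\bQ)=1$.

Since $\iota_1$ is bijective, $\iota_r$ is surjective and its source has length $\leq r$. So $\iota_r$ is bijective, and $H^c(Z,W\cO)\cong M$.

Let $U\subset Z$ be a dense open set over which $\tilde Z\to Z$ is an isomorphism. The map from compactly supported cohomology $H^c_{\mathrm c}(U,W\cO)_\bQ$ (see \cite[Section 2]{BBE}) to $H^c(\tilde Z,W\cO)_\bQ$ is surjective, because $\dim(\tilde Z\setminus U)<c$. It factors through $H^c(Z,W\cO)_\bQ$. So $M_\bQ$ surjects onto the nonzero isocrystal $H^c(\tilde Z,W\cO)_\bQ$. Hence $\delta(M_\bQ)=1$, and the surjection is an isomorphism.

(2) Write $w_i(e)=p^ib_ie_1$ with $b_i\in K$, so that $b_0=1$. We claim that the sequence $(b_i)$ is unbounded. Expand $Fe=\sum_jV^j([c_j]e)$. Some $c_j$ is a unit, since otherwise $F$, and hence $p$, would kill $M$. Let $j_0$ be the first such index. Applying $w_i$ and dividing by $p^i$ gives
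\[
p\,b_{i+1}=\sum_{j+l=i}c_j^{p^l}b_l .
\]
If $(b_i)$ is bounded, then $|b_l|$ attains a maximum, because the valuation is discrete. Let $l_0$ be the first index where it does. For $i=j_0+l_0$, the term $(j_0,l_0)$ has absolute value $|b_{l_0}|$ and all other terms are smaller. Thus $|b_{i+1}|>|b_{l_0}|$, a contradiction. This proves the claim.

Suppose $f^*$ is not injective. Then it is zero, as $M_\bQ$ is simple. So some $p^Nf^*e$ vanishes in $H^n(\cY/\varpi,W\cO)$. For every $i$, the class $p^Nf^*e_{i+1}$ therefore comes from $H^n(\cY,W_{i+1}(\varpi\cO))$. The formula $w_i(y)=\sum_jp^jy_j^{p^{i-j}}$ shows that there is a constant $C$ such that $w_i$ maps $W_{i+1}(\varpi\cO)$ into $p^{i-C}\cO$ for all $i\geq C$. Hence
\[
p^{N+i}b_i\,f^*e_1\in p^{i-C}H^n(\cY,\cO)\qquad(i\geq C).
\]
The module $H^n(\cY,\cO)$ is finitely generated. The class $f^*e_1$ is not torsion, since $H^n(X,\cO)\to H^n(Y,\cO)$ is injective. So $(b_i)$ is bounded, contrary to the claim.
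\end{proof}

\section{Action of correspondences in slopes less than one}\label{sec:slopes}

In this section $K$ is a finite extension of $\bQ_p$. Finitely many smooth projective varieties $Y$ will occur in each argument. We put
\[
D^i(Y)=D_{\mathrm{st}}(\Het^i(Y_{\overline K},\bQ_p)),
\]
computed over a finite extension of $K$ that is large enough for all of them. Let $\bF_q$ be its residue field and $\Fr$ the linear $q$-power Frobenius. Each semistable scheme is kept over its own ring of integers, except that we make unramified extensions so that all residue fields equal $\bF_q$.

We recall four facts.

\smallskip
(A) If $H$ is a subrepresentation of $\Het^i(Y_{\overline K},\bQ_p)$, then
\[
\delta(D_{\mathrm{st}}(H))\leq\dim\gr^0D_{\mathrm{dR}}(H).
\]
This is weak admissibility applied to the subobject $D_{\mathrm{st}}(H)^{<1}$. In particular $\delta(D^i(Y))\leq h^i(Y,\cO)$.

\smallskip
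(B) If $\cY$ is a projective strictly semistable model of $Y$, then
\[
D^i(Y)^{<1}\cong H^i(Y_0,W\cO)_\bQ\cong\Hrig^i(Y_0)^{<1}.
\]
These isomorphisms commute with pull-backs, including those that cover an extension of the base ring. The first comes from the semistable comparison theorem \cite{Tsuji}; see \cite[Section 2]{BER}, and \cite{Bei} for functoriality. The second holds for every proper scheme over a perfect field \cite[Theorem 1.1]{BBE}.

\smallskip
(C) Let $Y_0$ be a proper simple normal crossing variety over $\bF_q$, and let $Y_0^{(a)}$ be the disjoint union of the intersections of $a+1$ components. The Mayer--Vietoris spectral sequence
\[
E_1^{a,b}=\Hrig^b(Y_0^{(a)})\Rightarrow\Hrig^{a+b}(Y_0)
\]
degenerates at $E_2$, and $E_2^{a,b}$ is the part of Frobenius weight $b$. The term $E_2^{a,0}$ is obtained by extension of scalars from the rational cohomology of the dual complex. The term $E_2^{a,1}$ is $\Hrig^1(A_a)$, where the abelian variety $A_a$ is the $a$-th homology, up to isogeny, of the complex of Albanese varieties of $Y_0^{(\bullet)}$.

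\smallskip
(D) A correspondence on a smooth projective variety over $\bF_q$ has rational trace on each cohomology group, and this trace is the same for crystalline and $l$-adic cohomology \cite[Theorem 2]{KM}.

\begin{thm}\label{thm:cycles}
Let $\cY$ be a projective strictly semistable scheme whose generic fiber $Y$ is geometrically connected of dimension $n$, and let $\Theta\in\CH^n(Y\times Y)_\bQ$. After enlarging $\bF_q$, there are cycles
\[
\Theta^{(a)}\in\CH^{n-a}(Y_0^{(a)}\times Y_0^{(a)})_\bQ
\]
that define an endomorphism of each complex $E_1^{\bullet,b}$, and whose action on $(E_2^{a,b})^{<1}$ is the action of $\Theta$ on the weight $b$ part of $D^{a+b}(Y)^{<1}$.
\end{thm}

\begin{proof}
We let correspondences act from the second factor to the first. The restriction of $\Theta$ to a geometric generic point of the first factor is a zero-cycle $\sum r_j[\beta_j]$ with $r_j\in\bQ$. By de Jong \cite[Theorem 6.5]{dJ}, there is an alteration $\alpha\colon\cY'\to\cY$, with $\cY'$ projective and strictly semistable over a larger ring of integers, such that the points $\beta_j$ extend to morphisms $\beta_j\colon\cY'\to\cY$.

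The correspondence $\alpha^*\circ\Theta-\sum r_j\beta_j^*$ is represented by a cycle supported over a divisor of $Y'$. Its image in cohomology therefore lies in the Gysin image of $H^{i-2}(T)(-1)$ for some smooth projective $T$, and this has slopes $\geq1$. Hence
\begin{equation}\label{eq:multi}
\alpha^*\circ\Theta=\sum_j r_j\beta_j^*\quad\text{on }D^i(Y)^{<1}.
\end{equation}

We now use the categories $\DM(-,\bQ)$ of Beilinson motives \cite[Section 14]{CD19}. The schemes $\cY'$ and $\cY$ are regular of the same dimension, so absolute purity gives $\alpha^!\bQ\cong\bQ$, and thus a map $\alpha_*\bQ\to\bQ$. The composite $\bQ\to\alpha_*\bQ\to\bQ$ is an element of $\End(\bQ_{\cY})=\bQ$. It is nonzero, as one sees on an open set over which $\alpha$ is finite \'etale.

For a proper $\bF_q$-scheme $S$, let $h(S)\in\DM(\bF_q,\bQ)$ be the direct image of $\bQ_S$. By proper base change, $\alpha^*\colon h(Y_0)\to h(Y_0')$ has a left inverse $s$. Put
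\[
u=s\circ\sum_jr_j\beta_j^*\in\End(h(Y_0)).
\]
The rigid realization \cite{CD12} of $h(S)$ is the rigid cohomology of $S$, by proper descent \cite{Tsuzuki}. By (B) and \eqref{eq:multi}, $u$ acts on $\Hrig^i(Y_0)^{<1}$ as $s\alpha^*\Theta=\Theta$.

The Mayer--Vietoris filtration of $h(Y_0)$ has graded pieces $h(Y_0^{(a)})[-a]$, which are shifted Chow motives. It is therefore a weight Postnikov tower for the Chow weight structure. Every endomorphism of an object extends to such a tower \cite[Sections 1.5, 2.3 and 6.5]{Bon}. An extension of $u$ acts on the graded pieces by the required cycles $\Theta^{(a)}$.
\end{proof}

In the rest of this section we assume only that $h^n(X,\cO)=1$, which suffices to define $E$. Put $D_X=D^n(X)^{<1}$. By (A), $D_X$ is zero or simple. For an alteration $f\colon Y\to X$ with $Y$ as in the theorem, the correspondence
\[
\Theta_0=(\deg f)^{-1}f^*f_*
\]
is the projector of $D^i(Y)$ onto $f^*D^i(X)$.

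\begin{lem}\label{lem:lands}
Let $\cX$ be a proper flat model of $X$, and $f\colon\cY\to\cX$ an alteration with $\cY$ as in Theorem \ref{thm:cycles}. Then the image of $H^n(X_0,W\cO)_\bQ$ in $D^n(Y)^{<1}$ lies in $f^*D_X$.
\end{lem}

\begin{proof}
For $\Theta=\Theta_0$, the $\beta_j$ in \eqref{eq:multi} are the points of a geometric generic fiber of $f$, and $r_j=(\deg f)^{-1}$. So $f\beta_j=f\alpha$, and $\alpha^*\Theta_0f^*x=\alpha^*f^*x$ for $x\in H^n(X_0,W\cO)_\bQ$. Since $\alpha^*$ is injective, $\Theta_0$ fixes $f^*x$.
\end{proof}

\begin{prop}\label{prop:degree}
Suppose $D_X\neq0$, and take $\bF_q$ large enough. Let $\pi$ be an eigenvalue of $\Fr$ on $D_X$, of weight $w$ and multiplicity $\mu$.

\textup{(1)} If $w=1$, then $E$ is $\bQ$ or an imaginary quadratic field.

\textup{(2)} If $w=0$, then $E=\bQ$.

\textup{(3)} If $H^i(X,\cO)=0$ for $0<i<n$, then $E$ embeds in an extension of $\bQ(\pi)$ of degree at most $\mu$.
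\end{prop}

\begin{proof}
Write $E=\bQ(\lambda)$ with $\lambda\neq0$. Let $P$ be the minimal polynomial of $\lambda$, and let $\Gamma$ be a correspondence acting on $H^{n,0}$ by $\lambda$. Then $P(\Gamma)$ kills $H^{n,0}$, and by complex conjugation it kills $H^{0,n}$. Applying (A) to its image shows that $P(\Gamma)=0$ on $D_X$.

Choose $f\colon Y\to X$ as above, and put $\Theta=(\deg f)^{-1}f^*\Gamma f_*$. It acts as $\Gamma$ on the image of $\Theta_0$ and as zero on the kernel. Apply Theorem \ref{thm:cycles} to $\Theta_0$ and to $\Theta$.

(1) The resulting cycles induce elements of $\End(A_{n-1})_\bQ$, which we denote by the same letters. For any abelian variety $A$ we have $\delta(\Hrig^1(A))=\dim A$. Hence an endomorphism of $A$ is determined by its action in slopes $<1$. It follows that
\[
\Theta_0^2=\Theta_0,\qquad\Theta=\Theta_0\Theta\Theta_0,\qquad P(\Theta)\Theta_0=0
\]
in $\End(A_{n-1})_\bQ$. Let $B$ be the image of $\Theta_0$. Then $\Hrig^1(B)^{<1}$ is the weight $1$ part of $D_X$. If $w=1$ this is all of $D_X$, so $B$ is an elliptic curve. The field $\bQ[x]/(P)$ embeds in $\End(B)_\bQ$, which proves (1).

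(2) The cycles act on the rational structure of $E_2^{n,0}$, which has slope $0$. If $w=0$, the image of $\Theta_0$ there is a rational line. The scalar by which $\Theta$ acts on it is a rational root of $P$.

(3) By (2) we may suppose $w>0$. For $\theta,\tau\in\overline\bQ_p$, let $\chi(\theta,\tau)$ be the alternating sum over $a$ of the dimensions of the joint generalized $(\theta,\tau)$-eigenspaces of $(\Theta^{(a)},\Fr)$ on $E_1^{a,w}$. By (D), all operators $(\Theta^{(a)})^i\Fr^j$ have rational trace. So the joint eigenvalues are algebraic, and $\chi$ is invariant under $\Gal(\overline\bQ/\bQ)$.

We can also compute $\chi$ on $E_2$. By (A) we have $D^i(X)^{<1}=0$ for $i\neq0,n$, and $D^0(X)$ has weight $0$. Therefore, if $\theta\neq0$, the number $(-1)^{n-w}\chi(\theta,\pi)$ is the multiplicity of $(\theta,\pi)$ for $(\Gamma,\Fr)$ acting on $D_X$.

Choose $\theta$ such that $(\theta,\pi)$ occurs in $D_X$. It is a root of $P$. By Galois invariance, $(\theta',\pi)$ occurs in $D_X$ for every conjugate $\theta'$ of $\theta$ over $\bQ(\pi)$. Hence $[\bQ(\theta,\pi):\bQ(\pi)]\leq\mu$.
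\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:E}]
In cases (1) and (2) put $\tilde Z=Z$, so that $\tilde Z$ always has finite height.

We first reduce to a $p$-adic field. After extending $\cO_K$, we may suppose that $k$ is algebraically closed and that $E=\bQ(\lambda)$, where $\lambda$ is the multiplier of a correspondence $\Gamma$ defined over $K$. Choose a finitely generated subring $A\subset\cO_K$ and a nonzero $h\in A$ with the following properties, where $\bar A$ denotes the image of $A$ in $k$.
\begin{itemize}
\item $\cX$ descends to a proper flat family over $A$ with geometrically reduced fibers, and $\sigma$ descends to a nowhere vanishing form on its smooth locus.
\item Over $A[1/h]$ the family is smooth and projective, its fibers have the same numbers $h^i(\cO)$ as $X$, and $\Gamma$ extends with multiplier $\lambda$.
\item Over $\bar A$ the family is a scheme. A chain of strata leading to $Z$, and the map $\tilde Z\to Z$, descend to $\bar A$. In every geometric fiber they give a minimal stratum and a projective resolution of it.
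\end{itemize}
This is possible because the conditions are constructible, and $\bar A$ can be made to contain any given finite subset of $k$.

There is a closed point $s\in\Spec\bar A$ at which the fiber of $\tilde Z$ has finite height. If $\operatorname{char}k=0$ this is our definition, and otherwise it follows from the semicontinuity of Newton polygons. Let $p$ be the characteristic of $s$. Take a one-dimensional integral closed subscheme of $\Spec A$ through $s$ on which $ph\neq0$, normalize it, and complete at a point above $s$. This gives a map $A\to\cO_L$ with $L$ finite over $\bQ_p$. The pull-back to $\cO_L$ satisfies the same hypotheses, with the same $c$ and $b_c(\tilde Z)$, and its field of multipliers contains a conjugate of $\lambda$. So we may suppose that $K$ is finite over $\bQ_p$.

By Chow's lemma and de Jong's theorem, there is an alteration $\cY\to\cX$ with $\cY$ as in Theorem \ref{thm:cycles}. Proposition \ref{prop:formal} and Lemma \ref{lem:lands} give an injection of the nonzero isocrystal $\Hrig^c(\tilde Z)^{<1}$ into $D_X$. As $D_X$ is simple,
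\[
D_X\cong\Hrig^c(\tilde Z)^{<1}.
\]
Thus $D_X$ has weight $c$, and Proposition \ref{prop:degree} gives (1) and (2).

In case (3), the eigenvalue $\pi$ has multiplicity $\mu$ on $\Hrig^c(\tilde Z)$. By (D), so does each of its conjugates. Therefore
\[
[E:\bQ]\leq\mu\,[\bQ(\pi):\bQ]\leq b_c(\tilde Z).
\]

If $c=2$, we may take $\tilde Z$ to be the minimal resolution. Since $\omega_Z$ is trivial, $-K_{\tilde Z}$ is effective. Finite height gives $H^2(\tilde Z,\cO)\neq0$, so $K_{\tilde Z}$ is trivial and $b_2(\tilde Z)\leq22$. The Weil number $\pi$ has slope $<1$, so it differs from $\pm q$, and $\bQ(\pi)$ is totally imaginary. Thus $\mu[\bQ(\pi):\bQ]$ is even. It is less than $22$, because an ample class contributes the eigenvalue $q$. Hence it is at most $20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\operatorname{char}K=0$, apply Theorem \ref{thm:E} and the inclusion $\bQ(\zeta_m)\subset E$.

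Suppose $\operatorname{char}K=p>0$ and $c=\dim Z\leq1$. Let $\Lambda=\{1,2\}$ if $c=0$, and $\Lambda=\{1,2,3,4,6\}$ if $c=1$. It suffices to show that for every $g\in\Aut(X)$, the scalar $\lambda=\rho(g)$ satisfies $\lambda^d=1$ for some $d\in\Lambda$. Indeed the image of $\rho$ is then finite cyclic, and we apply this to a generator. Suppose to the contrary that $\lambda^d\neq1$ for all $d\in\Lambda$.

We may take $\cO_K=\overline k[[t]]$. By N\'eron desingularization this ring is a filtered colimit of smooth $\bF_p[t]$-algebras. Descend our data to one of them, and restrict to a smooth curve meeting the locus $t=0$ transversally. We obtain a smooth curve $S$ over a finite field, a point $s\in S$, and a family that is a Kulikov model at $s$ with a minimal stratum of dimension $c$. Over $S^\circ=S\setminus\{s\}$ we can arrange that the family $f$ is smooth and projective, that $g$ acts on it, that its fibers have $H^{n-1}(\cO)=0$, and that all the $\lambda^d-1$ with $d\in\Lambda$ are invertible. Replace $\cO_K$ by the Henselian local ring at $s$, enlarging the constant field if necessary.

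By Proposition \ref{prop:formal}(1), $\Hrig^n(X_0)^{<1}$ has weight $c$ and $\delta=1$. By (C), the $n$-th cohomology of the dual complex has rank one if $c=0$, and $A_{n-1}$ is an elliptic curve if $c=1$. The rows of weights $0$ and $1$ in the $l$-adic weight spectral sequence are realizations of the same complexes \cite[Section 3]{Mat}. So
\[
G=\gr^W_c\Het^n(X_{\overline K},\bQ_l)
\]
has dimension $c+1$. By \cite[Theorem 3.3 and Corollary 3.5]{Mat}, the characteristic polynomials of $g^{\pm1}$ on $G$ have integer coefficients, and for $c=1$ the action comes from the endomorphism algebra of an elliptic curve. Thus $g$ acts on $G$ as a unit of $\bQ$ or, if $c=1$, possibly of an imaginary quadratic field. So $g^d=1$ on $G$ for some $d\in\Lambda$.

Let $\mathcal F\subset R^nf_*\bQ_l$ be the generalized kernel of $g^d-1$, a lisse sheaf on $S^\circ$. Fix an isomorphism $\overline\bQ_l\cong\overline\bQ_p$ in order to speak of slopes. The local representation of $\mathcal F$ at $s$ has $G$ as a subquotient, so it has a Frobenius eigenvalue of slope $\leq1/2$. By Deligne \cite[Section 1.10]{Del}, a lower bound for the slopes of a lisse sheaf at all closed points of a curve also holds at the points at infinity. Hence $\mathcal F$ has an eigenvalue of slope $<1$ at some closed point $x\in S^\circ$.

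By (D), the joint eigenvalues of $g$ and Frobenius on $H^n$ of the fiber $X_x$ are the same in $l$-adic and crystalline cohomology. So $g^d-1$ has nonzero kernel on $H^n(X_x,W\cO)_\bQ$. Since $H^{n-1}(X_x,\cO)=0$, the module $H^n(X_x,W\cO)$ is the Cartier module of a one-dimensional formal group. It is nonzero after inverting $p$, so it is torsion-free and its isocrystal is simple. Therefore $g^d$ acts trivially on it, and on its quotient $H^n(X_x,\cO)$. By Serre duality $\lambda(x)^d=1$, a contradiction.
\end{proof}

\section{Applications: threefolds and monodromy}\label{sec:applications}

\begin{cor}
Suppose $\operatorname{char}K=0$, $n=3$ and $H^1(X,\cO)=0$. Suppose that $[E:\bQ]>20$, as is the case when $\phi(m)>20$. Then for any Kulikov model of $X$ one of the following holds.

\textup{(1)} The special fiber is smooth.

\textup{(2)} We have $\operatorname{char}k>0$, no three components of the geometric special fiber meet, and every double surface $Z$ is supersingular, in the sense that $H^2(Z,W\cO)_\bQ=0$.
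\end{cor}

\begin{proof}
By Serre duality $H^2(X,\cO)=0$. Parts (1) and (2) of Theorem \ref{thm:E} exclude strata of dimension $\leq1$. So each double surface is a minimal stratum, and by part (3) it does not have finite height. If $\operatorname{char}k=0$, a double surface would be a K3 or an abelian surface. These have a dense set of ordinary reductions, as one sees by specializing to number fields and applying \cite{BZ} and \cite{Ogus}. So in that case there is no double surface.
\end{proof}

The next statement needs neither a model nor a trivial canonical bundle.

\begin{cor}
Let $K$ be a finite extension of $\bQ_p$, and suppose only that $h^n(X,\cO)=1$. Let $N$ be the monodromy operator on $\Het^n(X_{\overline K},\bQ_l)$, where $l\neq p$.

\textup{(1)} If $E$ is neither $\bQ$ nor imaginary quadratic, then $N^{n-1}=0$.

\textup{(2)} If $E\neq\bQ$, then $N^n=0$.
\end{cor}

\begin{proof}
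Keep the notation of Section \ref{sec:slopes}. The specialization map from the $l$-adic cohomology of $Y_0\otimes\overline\bF_q$ to that of $Y_{\overline K}$ is bijective in weights $\leq1$, by the weight spectral sequence. Gysin images have weights $\geq2$, so \eqref{eq:multi} also holds $l$-adically in weights $\leq1$. Hence the cycles constructed in Theorem \ref{thm:cycles} induce the action of $\Theta_0$ there too.

It follows that the weight $1$ part of $\Het^n(X_{\overline K},\bQ_l)$ is the $l$-adic realization of the abelian variety $B$ in the proof of Proposition \ref{prop:degree}. Likewise the weight $0$ part is the realization of the image of $\Theta_0$ on the cohomology of the dual complex. If one of these parts is nonzero, then $D_X$ is nonzero of that weight.

By Proposition \ref{prop:degree} and Poincar\'e duality, the weights lie in $[2,2n-2]$ in case (1) and in $[1,2n-1]$ in case (2). The result follows, since $N$ lowers weights by $2$.
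\end{proof}

\section{Examples}

\subsection{The bounds are attained}

\begin{example}\label{ex:sharp}
Suppose $\operatorname{char}K=0$, with $k$ arbitrary. Let $\mathcal T$ be a Weierstrass model with nodal special fiber of a Tate curve. Then $\mathcal T^n$ is a Calabi--Yau model whose minimal strata are points. Inversion on one factor multiplies the volume form by $-1$, so $m=2$.

After extending $K$, let $\mathcal C$ be an elliptic curve over $\cO_K$ with complex multiplication by the integers of a given imaginary quadratic field $E_0$. Then $\mathcal C\times\mathcal T^{n-1}$ is a Calabi--Yau model whose minimal strata are elliptic curves. Its field $E$ contains $E_0$, and so equals $E_0$ by Theorem \ref{thm:E}. The choices $E_0=\bQ(\zeta_4)$ and $E_0=\bQ(\zeta_6)$ give automorphisms whose multipliers have orders $4$, $3$ and $6$.

Finally, \cite[Example 7.3]{Mat} contains a K3 surface over a $3$-adic field that has a multiplier of order $66$ and good reduction of finite height. There $c=2$ and $[E:\bQ]=\phi(66)=20$.
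\end{example}

\subsection{The condition on the height is necessary}

\begin{example}\label{ex:quintic}
Let $\cO_K=W(\overline\bF_5)[\zeta_5]$, and let $\cX\subset\bP^4_{\cO_K}$ be the quintic
\[
y^5=h(x_0,x_1,x_2,x_3),
\]
where the reduction of $h$ is a general form of degree $5$. The generic fiber is smooth, and $y\mapsto\zeta_5y$ shows that $[E:\bQ]\geq4$.

The reduction of $h$ has only nondegenerate critical points \cite[Section V.5]{Kol96}. So the singular points of $X_0$ are isolated and formally isomorphic to $y^5=u^2+v^2+w^2$. Thus $\cX$ is a Calabi--Yau model, and $Z=X_0$ is a minimal stratum of dimension $3$.

Two successive point blow-ups resolve each singularity. Let $\tilde Z$ be the resulting resolution. Each exceptional fiber is the union of a Hirzebruch surface and a quadric cone meeting along a conic, so its third $l$-adic cohomology vanishes. The projection $Z\to\bP^3$ is a universal homeomorphism, so $\Het^3(Z,\bQ_l)=0$ as well. It follows that
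\[
b_3(\tilde Z)=0<4\leq[E:\bQ].
\]
All the hypotheses of Theorem \ref{thm:E}(3) hold here except that of finite height.
\end{example}

\end{document}
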